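# Polarization, light-quark and color-octet channels in inclusive production of the fully-charmed $1^{+-}$ tetraquark at $B$ factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the lowest-order NRQCD amplitudes of the $S$-wave channels of $e^+e^-\to T_{4c}(1^{+-})+\text{light hadrons}$. Previously only the unpolarized $T_{4c}+gg$ rate had been computed. We give the $T_{4c}+gg$ amplitude for all momenta and polarizations, and find that the published endpoint formula is too large by a factor of 9. We add the channel $T_{4c}+q\bar q$, which occurs at the same order $\alpha_s^4$, and four color-octet channels, which occur already at order $\alpha_s^3$. At the $B$ factory the octet coefficients are 3 to 21 times the singlet one. At maximal energy the singlet tetraquark is 99.95% transversely polarized, independently of the long-distance matrix element.

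## I. Introduction

The $X(6900)$ found by LHCb [1] belongs to a family of di-$J/\psi$ resonances for which CMS favors $J^{PC}=2^{++}$ [2]. If these are compact $cc\bar c\bar c$ states ($T_{4c}$), they should have a $1^{+-}$ partner. This partner cannot decay into two $J/\psi$ and must be sought by other means.

Nonrelativistic QCD (NRQCD) factorization [3] was extended to $T_{4c}$ production in Refs. [4,5]. Huang, Feng, Jia, Sang, Yang and Zhang [6] applied it to $e^+e^-\to T_{4c}(1^{+-})+gg$. They computed the unpolarized rate from 392 diagrams and predicted $0.0069$ fb at the $B$ factory. Their short-distance coefficient (SDC) was too long to print, and only its endpoint value and high-energy limit were given. Later work treated hadroproduction [7], photoproduction [8], fragmentation [9], and one-loop corrections to other processes [10]. To our knowledge, Ref. [6] is still the most complete treatment of this reaction.

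We go beyond it in three ways. First, we reduce the two-gluon amplitude to a few lines of Pauli algebra, which fix the fully differential cross section and the spin density matrix. Second, we complete the order-$\alpha_s^4$ singlet contribution by adding the light-quark channel. Third, we compute the $S$-wave color-octet channels, which are one power of $\alpha_s$ lower. The octet mechanism is the analogue of the one proposed for $J/\psi$ by Braaten and Chen [11]. Octet channels for two separately hadronizing $c\bar c$ pairs were studied in Ref. [12]. Our method is an off-shell recursion of Berends–Giele type [13] in a background-field gauge [14].

Section II states the factorization formula. Section III derives the SDCs and checks them against published results. Section IV gives the predictions, and Section V summarizes.

## II. NRQCD factorization for $T_{4c}$ inclusive production

We assume the factorization formula of Ref. [6],

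$$
d\sigma=\sum_n\frac{dF_n}{m_c^8}\,2M\,\langle O_n\rangle ,\qquad M=4m_c. \tag{1}
$$

The four-quark operator in $O_n$ is normalized to have matrix element 4 between the vacuum and the unit-normalized free state $n$. The long-distance matrix element (LDME) $\langle O_n\rangle$ is summed over the color and spin components of $n$ and over the tetraquark spin.

Every diagram has two charm lines. Line $A$ joins a quark of color $a$ to an antiquark of color $c$, and line $B$ joins $b$ to $d$. Let $\mathsf I=\delta_{ac}\delta_{bd}$ and $\mathsf X=\delta_{ad}\delta_{bc}$. We write spin states as products of $2\times2$ matrices, with the first factor on $A$. The color-singlet $1^{+-}$ state is then

$$
|s\rangle=\frac{\mathsf I-\mathsf X}{2\sqrt3}\;\frac{1\otimes\sigma^k+\sigma^k\otimes1}{2\sqrt2}. \tag{2}
$$

The Pauli principle allows six $S$-wave octets, and charge conjugation allows four of them to recoil against one gluon. Their components along a generator $\mathrm{diag}(q_1,q_2,q_3)$, with $\sum q_a^2=1/2$, are

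$$
\begin{aligned}
|0\rangle&=\frac{(q_a+q_b)(\mathsf I-\mathsf X)}{\sqrt2}\,\frac{3\,(1\otimes1)+\sigma^j\otimes\sigma^j}{4\sqrt3},\qquad
|0'\rangle=\frac{(q_a+q_b)(\mathsf I+\mathsf X)}{\sqrt{10}}\,\frac{1\otimes1-\sigma^j\otimes\sigma^j}{4},\\
|1\rangle&=\frac{q_a-q_b}{\sqrt{48}}\Big[\mathsf X\,(1\otimes\sigma^k-\sigma^k\otimes1)-i\,\mathsf I\,\epsilon^{kjl}\sigma^j\otimes\sigma^l\Big],\\
|2\rangle&=\frac{(q_a+q_b)(\mathsf I-\mathsf X)}{\sqrt2}\,\frac{\varepsilon^{jl}\,\sigma^j\otimes\sigma^l}{2}.
\end{aligned}\tag{3}
$$

The label gives the total spin $S$, and $\varepsilon^{jl}$ is a unit symmetric traceless tensor. Antisymmetry follows from the spin exchange operator $(1+\sigma^j\otimes\sigma^j)/2$. Each octet reaches the $1^{+-}$ state through one chromomagnetic transition. Its LDME is therefore suppressed by $v^3$ or $v^4$, depending on the velocity counting.

## III. Determining the short-distance coefficients

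Let $z,x_1,x_2$ be the c.m. energies of the tetraquark and the two light partons in units of $\sqrt s/2$, and let $r=16m_c^2/s$. We set $m_c=1$ inside amplitudes and work in the tetraquark rest frame. Each charm quark has momentum $p=(1,\mathbf 0)$, and the partons have $k_i=\omega_i(1,\mathbf n_i)$. Define $\omega=\omega_1+\omega_2$, $\mathbf K=\mathbf k_1+\mathbf k_2$, $\mu^2=(k_1+k_2)^2$ and $Q_0=4+\omega$. Then

$$
\begin{gathered}
\omega_{1,2}=\frac{2(1-r-x_{2,1})}{r},\qquad \mu^2=\frac{16(1+r-z)}{r},\\
d_i=4+3\omega_i,\quad D_1=2\omega+\mu^2,\quad D_2=4+4\omega+\mu^2,\quad D_3=8+6\omega+\mu^2 ,
\end{gathered}\tag{4}
$$

where the second line lists the propagator denominators.

The conjugated polarization vectors are $\mathbf t$ for the tetraquark and $\mathbf e_i$ for the gluons, with $i\mathbf n_i\times\mathbf e_i=h_i\mathbf e_i$ and $h_i=\pm1$. Current conservation lets us take a purely spatial photon vector $\mathbf a$. Its polarization sum is $\delta^{jk}-K^jK^k/Q_0^2$. We abbreviate

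$$
t_i=\mathbf e_i\cdot\mathbf t,\quad \tau_i=\mathbf n_i\cdot\mathbf t,\quad \eta=\mathbf e_1\cdot\mathbf e_2,\quad \mathbf b=i\mathbf K\times\mathbf a,\quad \mathbf c=t_1\mathbf e_2+t_2\mathbf e_1-\eta\,\mathbf t .
$$

Finally, $\hat w=\mathbf w\cdot\boldsymbol\sigma$, $E_i=\hat e_i$, and $\langle\cdots\rangle$ applied to a $2\times2$ matrix means half its trace.

### A. Color and spin

We attach the photon to line $A$. The four assignments of identical particles contribute equally, and the normalized free state carries a factor $1/2$. After division by the operator matrix element 4, the matching coefficient is half the projected amplitude of one assignment.

Each line gives a matrix $P+\hat V$, with spin-singlet part $P$ and spin-triplet part $\mathbf V$. The spin projection in (2) is $\sqrt2\,(P_A\mathbf V_B+\mathbf V_AP_B)\cdot\mathbf t$.

The two-gluon amplitude is diagonal in the gluon colors. We may therefore give both gluons the generator $\mathrm{diag}(q_a)$, so that they form an abelian background. The gluon exchanged between the lines supplies the color tensor $(\mathsf X-\mathsf I/3)/2$.

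- In the $\mathsf X$ term, $A$ has charge $x=q_a$ between its quark and the exchanged gluon, and $y=q_b$ beyond. Line $B$ has $y$ on its quark side and $x$ on its antiquark side. The exchanged gluon has charge $\Delta=x-y$.
- In the $\mathsf I$ term, the lines have charges $q_a$ and $q_b$ throughout, and the exchanged gluon is neutral.

Contraction with (2) gives $-\frac1{4\sqrt3}\sum_{a\ne b}(\mathsf X\text{ term}+\frac13\,\mathsf I\text{ term})$, where $\sum_{a\neq b}q_a^2=1$ and $\sum_{a\ne b}q_aq_b=-1/2$.

By Eq. (11) below, one emission from $B$ carries a factor $x-y$ in $\mathbf V_B$ and $x+y$ in $P_B$. For $\mathbf V_B$, the $\mathsf I$ term thus equals the $\mathsf X$ term at $x=y$. For $P_B$, each line must emit one gluon, because $A$ has no triplet part if it has only two vertices. The color sum becomes the replacement

$$
\mathbf V_B:\quad x^2,\,y^2\to\tfrac43,\quad xy\to-\tfrac16;\qquad\qquad P_B:\quad (x+y)x,\ (x+y)y\to\tfrac16 . \tag{5}
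$$

Reversing a line with $n$ vertices multiplies $P$ by $(-1)^n$ and $\mathbf V$ by $(-1)^{n+1}$. Reversing both lines and exchanging $x\leftrightarrow y$ leaves the projection unchanged. So we keep only the diagrams in which the exchanged gluon lies between the quark of $A$ and the photon, and double the result.

Let $\mathcal M$ be 96 times this half-sum, weighted by (5). Up to a phase, the amplitude is

$$
\frac{\sqrt{2M}\,e\,e_c\,g_s^4\,\delta^{a_1a_2}}{192\sqrt6\;m_c^5}\,\sqrt{\frac{\langle O_s\rangle}{3}}\;\mathcal M,\qquad e_c=\tfrac23 . \tag{6}
$$

We use $d\sigma=4\pi\alpha\,d\Gamma_{\gamma^*}/s^{3/2}$ and $d\Phi_3=s\,dz\,dx_1/(128\pi^3)$. Including the light-quark amplitude $\mathcal M_q$ of Section III D, we obtain

$$
\frac{dF_s}{dz\,dx_1}=\frac{\pi^3\alpha^2\alpha_s^4}{4374\,r\,s^2}\sum_{\rm pol}\Big(|\mathcal M|^2+\frac{3n_f}{4}|\mathcal M_q|^2\Big). \tag{7}
$$

To retain the orientation of the event, insert the normalized measure on its three Euler angles. Then replace the photon sum by $3/2$ times the sum over the two c.m. polarizations perpendicular to the beam. Leaving $\mathbf t$ unsummed gives the spin density matrix.

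### B. The recursion

With $\Lambda_i^\pm=1\pm h_i\hat n_i$, the Pauli algebra gives

$$
\hat n_iE_i=-E_i\hat n_i=h_iE_i,\qquad E_i\hat t=t_i\Lambda_i^+-h_i\tau_iE_i,\qquad \hat tE_i=t_i\Lambda_i^-+h_i\tau_iE_i. \tag{8}
$$

In Hamiltonian form a field $G^\mu$ gives the vertex $\boldsymbol\alpha\cdot\mathbf G-G^0$, with $\boldsymbol\alpha=\gamma_5\boldsymbol\sigma$. The propagator is $(k^0+\boldsymbol\alpha\cdot\mathbf k+\beta)/(k^2-1)$, and the rest spinors obey $u^\dagger\beta=u^\dagger$ and $\beta v=-v$.

Denote a dressed quark spinor $u^\dagger(\Phi+\gamma_5\Psi)$ by $(\Phi,\Psi)$, and a dressed antiquark spinor $(\Phi'+\gamma_5\Psi')v$ by $(\Phi',\Psi')$. A spatial vertex $\mathbf w$ sends $(\Phi,\Psi)$ to $(\Psi\hat w,\Phi\hat w)$. Closing the line with that vertex gives $\Phi\hat w\Phi'+\Psi\hat w\Psi'$. After a total momentum $\ell$ has been emitted, the propagator acts as

$$
(\Phi,\Psi)\to\frac{\big((2+\ell^0)\Phi+\Psi\hat\ell,\ \ \Phi\hat\ell+\ell^0\Psi\big)}{(p+\ell)^2-1}. \tag{9}
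$$

For unit charge, emission of one or both gluons from the quark ($\mathsf u$) or the antiquark ($\mathsf v$) gives

$$
\begin{gathered}
\mathsf u_i=\tfrac12(-h_i,1)E_i,\quad \mathsf v_i=-\tfrac12(h_i,1)E_i,\quad \mathsf u_{12}=\frac{(U,W)}{D_1},\quad \mathsf v_{12}=\frac{(\bar U,-\bar W)}{D_1},\\
U=(2+\omega)\eta+N\hat K,\qquad W=\eta\hat K+\omega N,\qquad N=-\tfrac12(h_1E_1E_2+h_2E_2E_1).
\end{gathered}\tag{10}
$$

A bar reverses the sign of the vector part.

Reflection in the plane of the gluons flips both $h_i$, so it suffices to take $(h_1,h_2)=(+,+)$ and $(+,-)$. Let $\mathbf w_\pm=(\mathbf k_1\cdot\mathbf e_2)\mathbf e_1\pm(\mathbf k_2\cdot\mathbf e_1)\mathbf e_2$. Then

$$
(++):\ U=\eta(2+\omega-\hat K),\ \ W=\eta(\hat K-\omega);\qquad (+-):\ U=2\eta-\hat w_-,\ \ W=\hat w_+ .
$$

**Line $B$.** Put $\varepsilon_i=(0,\mathbf e_i)$ and $n_i=(1,\mathbf n_i)$. Closing the spinors (10) with $(1,\boldsymbol\alpha)$ gives the currents

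$$
\begin{aligned}
\mathbf V_B\cdot\mathbf t:&\quad j_0=(0,\mathbf t),\qquad j_i=\tfrac{\Delta}{2}(\tau_i\varepsilon_i-t_in_i),\\
&\quad \mathbf j_{12}\cdot\mathbf w=\frac{x^2+y^2}{D_1}\langle U\hat w\hat t\rangle-xy\,\delta_{h_1,-h_2}\,\mathbf c\cdot\mathbf w;\\
P_B:&\quad j_0=0,\qquad j_i=-\tfrac12(x+y)h_i\varepsilon_i .
\end{aligned}\tag{11}
$$

The subscripts list the gluons emitted.

**The exchanged gluon.** The background solves the field equations and the currents are covariantly conserved, so we may use background Feynman gauge. In this gauge $D^2G_\nu+2i\Delta F_{\mu\nu}G^\mu=-j_\nu$. Expanding in the two plane waves gives

$$
\begin{aligned}
4G_0&=j_0,\qquad 4(1+\omega_i)G_i=j_i-2\Delta\,(k_i\!\cdot\!G_0\,\varepsilon_i-\varepsilon_i\!\cdot\!G_0\,k_i),\\
D_2G_{12}&=j_{12}+2\Delta\sum_{i\ne j}(\varepsilon_i\!\cdot\!k_j\,G_j-k_i\!\cdot\!G_j\,\varepsilon_i+\varepsilon_i\!\cdot\!G_j\,k_i)-2\Delta^2\varepsilon_1\!\cdot\!\varepsilon_2\,G_0 .
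\end{aligned}\tag{12}
$$

In the triplet channel the pole at $\omega_i=-1$ cancels. Thus

$$
G_0^V=\tfrac14(0,\mathbf t),\qquad G_i^V=\tfrac{\Delta}{8}(\tau_i\varepsilon_i-t_in_i),\qquad G_i^P=-\frac{(x+y)h_i\varepsilon_i}{8(1+\omega_i)} . \tag{13}
$$

The spatial part of $D_2G^V_{12}-j_{12}$ is $\frac{\Delta^2}{4}(\omega_1\boldsymbol\Gamma_1+\omega_2\boldsymbol\Gamma_2+2\eta\mathbf t)$, where

$$
\boldsymbol\Gamma_1=\big[(\mathbf e_2\!\cdot\!\mathbf n_1)(\tau_2-\tau_1)+t_2(1-\mathbf n_1\!\cdot\!\mathbf n_2)\big]\mathbf e_1+\big[(\mathbf e_2\!\cdot\!\mathbf n_1)t_1+(\mathbf e_1\!\cdot\!\mathbf n_2)t_2-\eta\tau_2\big]\mathbf n_1 \tag{14}
$$

and $\boldsymbol\Gamma_2$ follows by $1\leftrightarrow2$. Insert $\mathbf n_{1,2}=(\pm\sin\phi,0,\cos\phi)$ and $\sqrt2\,\mathbf e_{1,2}=(\cos\phi,ih_{1,2},\mp\sin\phi)$. This shows that $\boldsymbol\Gamma_i=\eta(\mathbf t+ih_i\mathbf n_i\times\mathbf t)$ for equal $h$, and $\boldsymbol\Gamma_i=2t_i\mathbf e_j-\eta(\mathbf t-ih_i\mathbf n_i\times\mathbf t)$ for opposite $h$. With the weights (5),

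$$
\begin{aligned}
D_2\mathbf G_{12}^{++}={}&\eta\Big(\frac{8}{3D_1}+\frac34\Big)\big[(2+\omega)\mathbf t+i\mathbf K\times\mathbf t\big],\\
D_2\mathbf G_{12}^{+-}={}&\frac{8}{3D_1}(2\eta\mathbf t-i\mathbf t\times\mathbf w_-)+\frac{\mathbf c}{6}+\frac32(\omega_1t_1\mathbf e_2+\omega_2t_2\mathbf e_1)\\
&+\frac{3\eta}4\big[(2-\omega)\mathbf t+i(\mathbf k_1-\mathbf k_2)\times\mathbf t\big].
\end{aligned}\tag{15}
$$

**Line $A$.** After the vertex with $G_0^V$ and the next propagator, the quark spinor is $L_0=(0,\hat t)/16$. A single gluon can be emitted before that vertex, after it, or within $G^V_i$. These three terms sum to

$$
\tfrac1{16}\big[(3x-y)(1,-h_i)E_i\hat t+(x,\,h_i\Delta)\,\hat tE_i\big].
$$

We apply (9) with $\ell=2p+k_i$ and use (8). Doing the same for $G_i^P$, we find

$$
\begin{aligned}
32L_i^V={}&(2x-y)\tau_i(-h_i,1)E_i\\
&+\frac{t_i}{d_i}\Big[2(3x-y)(2,-h_i)\Lambda_i^++\big(4x+\omega_iy,\ h_i[2x-(2+\omega_i)y]\big)\Lambda_i^-\Big],\\
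16L_i^P={}&\frac{(x+y)\big(\omega_i,\,-h_i(2+\omega_i)\big)E_i}{(1+\omega_i)d_i}.
\end{aligned}\tag{16}
$$

### C. The two-gluon amplitude

Any later emission from $A$ carries charge $y$. With the weights (5), $96\,y(L_i^V+\hat tL_i^P)$ becomes $(\Phi_i,\Psi_i)$, where

$$
\begin{aligned}
\Phi_i&=5h_i\tau_iE_i+\frac{t_i}{d_i}\big[-22\Lambda_i^++(4\omega_i-2)\Lambda_i^-\big]+\frac{\omega_i\,\hat tE_i}{(1+\omega_i)d_i},\\
\Psi_i&=-5\tau_iE_i+\frac{h_it_i}{d_i}\big[11\Lambda_i^+-(9+4\omega_i)\Lambda_i^-\big]-\frac{h_i(2+\omega_i)\,\hat tE_i}{(1+\omega_i)d_i}.
\end{aligned}\tag{17}
$$

The complete amplitude is

$$
\boxed{\begin{aligned}
\mathcal M={}&\mathcal C_{12}+\mathcal C_{21}+\mathcal S,\\
\mathcal C_{ij}={}&\frac{\langle(\Phi_iE_j\hat K+Q_0\Psi_iE_j)\hat a\rangle}{D_3}-\frac12\langle E_j(h_j\Phi_i+\Psi_i)\hat a\rangle+\frac{h_i\langle\hat tE_jE_i(h_j\hat K-Q_0)\hat a\rangle}{(1+\omega_i)D_3}.
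\end{aligned}}\tag{18}
$$

The first two terms of $\mathcal C_{ij}$ have gluon $j$ emitted after $L_i$, before and after the photon vertex respectively. The third is $\mathsf u_j$ followed by $G_i^P$.

The remaining diagrams all involve $\mathbf V_B$. They contain $\mathsf u_{12}$, $\mathsf v_{12}$, $\mathsf u_iG_j^V$ or $G_{12}$, and give in this order

$$
\begin{aligned}
\mathcal S={}&\frac{32\langle(Q_0W\hat t+U\hat t\hat K)\hat a\rangle}{D_1D_3}-\frac{8\langle\hat t\hat a\bar W\rangle}{D_1}\\
&+\frac{9}{D_3}\sum_{i\ne j}\big\langle E_i(\tau_jE_j-t_j\hat n_j-h_it_j)(Q_0-h_i\hat K)\hat a\big\rangle+\frac{96\,\mathbf G_{12}\cdot\mathbf b}{D_3}.
\end{aligned}\tag{19}
$$

By (8), the first parenthesis inside the sum equals $-h_jE_j\hat t$ for equal $h$ and $h_j\hat tE_j$ for opposite $h$. Write $t_K=\mathbf t\cdot\mathbf K$ and $a_K=\mathbf a\cdot\mathbf K$. The traces then give

$$
\begin{aligned}
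\frac{\mathcal S_{++}}{\eta}={}&\frac{8(\omega\,\mathbf t\!\cdot\!\mathbf a-\mathbf t\!\cdot\!\mathbf b)}{D_1}-\frac{18(Q_0\,\mathbf t\!\cdot\!\mathbf a-\mathbf t\!\cdot\!\mathbf b)}{D_3}-\frac{32\big[2\,\mathbf t\!\cdot\!\mathbf b+(4\omega+\mu^2)\mathbf t\!\cdot\!\mathbf a+2t_Ka_K\big]}{D_1D_3}\\
&+\frac{8(32+9D_1)}{D_1D_2D_3}\big[(2+\omega)\mathbf t\!\cdot\!\mathbf b+t_Ka_K-\mathbf K^2\,\mathbf t\!\cdot\!\mathbf a\big],\\
\mathcal S_{+-}={}&\frac{8i}{D_1}\Big(1+\frac{4Q_0}{D_3}\Big)\mathbf w_+\!\cdot(\mathbf t\times\mathbf a)+\frac{32\big[2\eta\,\mathbf t\!\cdot\!\mathbf b-(\mathbf w_-\!\cdot\!\mathbf t)a_K-(\mathbf w_-\!\cdot\!\mathbf a)t_K\big]}{D_1D_3}\\
&+\frac{(18\,\mathbf c+96\,\mathbf G^{+-}_{12})\cdot\mathbf b}{D_3}.
\end{aligned}\tag{20}
$$

Equations (15), (17), (18) and (20) replace the 392 diagrams. They hold for any photon virtuality, so crossing also gives electroproduction.

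### D. The light-quark channel

Charge conjugation does not require the recoiling partons to be gluons. A color-singlet $q\bar q$ pair can be joined by one gluon to each charm line. This gives an amplitude of order $eg_s^4$, the same order as (6).

No other topology contributes. If only one gluon touches the light line, the four charm quarks form an octet. If the photon couples to the light line and each charm line has one vertex, both lines are spin triplets and have no overlap with (2).

The amplitude is therefore the last term of (19), with a different current. The field $G_0^V$ is attached to a massless line in both orders, and the color weight is $C_F=4/3$. Thus $\mathcal M_q=128\,\mathbf j\cdot\mathbf b/(D_2D_3)$, where for chirality $h$

$$
\mathbf j\cdot\mathbf b=\frac1{16}\,u_q^\dagger\Big[\frac{\hat t\,(2+\omega_1+h\hat k_1)\,\hat b}{1+\omega_1}-\frac{\hat b\,(2+\omega_2+h\hat k_2)\,\hat t}{1+\omega_2}\Big]v_q .
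$$

The Weyl spinors have norms $2\omega_1$ and $2\omega_2$, and obey $u_q^\dagger(\omega_1-h\hat k_1)=(\omega_2-h\hat k_2)v_q=0$. Hence

$$
\boxed{\mathcal M_q=\frac{16}{D_2D_3}\,u_q^\dagger\Big[\frac{(\hat t+h\,\mathbf k_1\!\cdot\!\mathbf t)\,\hat b}{1+\omega_1}-\frac{\hat b\,(\hat t+h\,\mathbf k_2\!\cdot\!\mathbf t)}{1+\omega_2}\Big]v_q .}\tag{21}
$$

The color and flavor sum gives $3n_f$, against $8/2!$ for gluons. This is the factor $3n_f/4$ in (7).

### E. The color-octet channels

Now there is one gluon, with $\omega=2(1-r)/r$, $d=4+3\omega$, direction $\mathbf n$, polarization $\mathbf e$ and $h=+1$. The half-sum consists of $L_1$ closed with the photon, plus $yL_0$ closed with the photon and $\mathsf v_1$.

We add the reversed diagrams. For a spin-triplet $B$, the triplet part of $A$ becomes $x+y$ times its value at $x=y=1$. The singlet part becomes $x-y$ times its value at $x=-y=1$. The $L_1^P$ term is doubled. In units of $e\,e_cg_s^3$, the amplitude is

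$$
\frac1{64}\Big\{\big[(q_a+q_b)\mathsf X-\tfrac23q_b\mathsf I\big]Z_0\,1\otimes1+\big[(q_a+q_b)\mathsf X-\tfrac23q_a\mathsf I\big]Z^{jl}\sigma^j\otimes\sigma^l+(q_a-q_b)\mathsf X\,Z^k\,1\otimes\sigma^k\Big\}. \tag{22}
$$

With $a_e=\mathbf e\cdot\mathbf a$ and $a_n=\mathbf n\cdot\mathbf a$, Eq. (16) gives

$$
\begin{aligned}
Z_0&=\frac{4\omega a_e}{(1+\omega)d},\qquad Z^k=-4a_en^k+\frac{4Q_0a_n}{d}e^k,\\
Z^{jl}&=-2a_e\Big(n^jn^l+e^je^{*l}-\frac{Q_0}{d}e^{*j}e^l\Big)+\frac{4Q_0a_n}{d}n^je^l+\frac{16\,\mathbf e^*\!\cdot\mathbf a}{d}e^je^l .
\end{aligned}\tag{23}
$$

The overlaps of (22) with the states (3) are $A_n/32$, where

$$
A_0=-\frac{\sqrt2\,(3Z_0+Z^{jj})}{3\sqrt3},\quad A_{0'}=\frac{\sqrt{10}}6(Z_0-Z^{jj}),\quad A_1^k=\frac{\sqrt3}2\Big(Z^k-\frac i3\epsilon^{kjl}Z^{jl}\Big),\quad A_2=-\frac{2\sqrt2}3\varepsilon^{*jl}Z^{jl}.
$$

For a longitudinal photon, $Q_0a_n/d=2\sqrt r/(3-r)$. The two-body cross section is $\alpha(1-r)/(12s^2)$ times the summed squared amplitude. We include the matching factor $1/2$ and average over the $8(2S+1)$ components of the state. With $c_n=\sum|A_n|^2/(2S+1)$, summed over photon polarizations and four-quark spins, the result is

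$$
\boxed{\begin{gathered}
\frac{dF_n}{dz}=\frac{\pi^4\alpha^2\alpha_s^3(1-r)}{216\,s^2}\,c_n\,\delta(1+r-z),\\
c_0=\frac{8(10-17r+9r^2)^2}{27(2-r)^2(3-r)^2},\qquad c_{0'}=\frac{10(10-9r+r^2)^2}{9(2-r)^2(3-r)^2},\\
c_1=\frac{4\big[(7-3r)^2+16r\big]}{9(3-r)^2},\qquad c_2=\frac{256(1+6r^2+3r)}{135(3-r)^2}.
\end{gathered}}\tag{24}
$$

The two spin-0 states also interfere. The real part of their mixed LDME has the coefficient $2\sqrt{c_0c_{0'}}$. The terms $16r$ in $c_1$ and $+3r$ in $c_2$ are the contributions of longitudinal photons.

### F. The endpoint, and comparison with earlier results

At $z=1+r$ the partons are collinear, $\omega=2(1-r)/r$, and $dx_1=r\,d\omega_1/2$. Equation (18) reduces to

$$
\mathcal M_{++}=f_1\,(\mathbf e\!\cdot\!\mathbf t)(\mathbf e\!\cdot\!\mathbf a),\qquad
\mathcal M_{+-}=f_2\,(\mathbf e\!\cdot\!\mathbf t)(\mathbf e^*\!\cdot\!\mathbf a)-\tilde f_2\,(\mathbf e^*\!\cdot\!\mathbf t)(\mathbf e\!\cdot\!\mathbf a)+f_0\,t_La_L .
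$$

Here the tilde exchanges $\omega_1$ and $\omega_2$, and $t_L,a_L$ are the components along the unit longitudinal polarizations. With $g_i=1/(1+\omega_i)$,

$$
\begin{gathered}
f_1=\frac{16}{d_1}+\frac{16}{d_2}+2(g_1+g_2),\qquad f_0=\frac{2\sqrt r\,(g_2-g_1)}{3-r},\\
f_2=\frac{2r(43-11r)}{3(2-r)(3-r)}-\frac{104}{3d_1}-\frac{2(g_1-rg_2)}{3-r}.
\end{gathered}\tag{25}
$$

Equation (21) gives only transverse states, with

$$
\sum|\mathcal M_q|^2=\frac{128\,\omega^2\omega_1\omega_2\,(g_1^2+g_2^2)}{(1+\omega)^2(4+3\omega)^2}.
$$

Let $I_g$, $I_L$ and $I_q$ be the integrals over $0<\omega_1<\omega$ of $2(f_1^2+2f_2^2+f_0^2)$, $2f_0^2$ and $\sum|\mathcal M_q|^2$. Then

$$
\frac{dF_s}{dz}\Big|_{z=1+r}=\frac{\pi^3\alpha^2\alpha_s^4}{8748\,s^2}\Big(I_g+\frac{3n_f}4I_q\Big). \tag{26}
$$

With $\ell_1=\ln\frac{2-r}r$ and $\ell_2=\ln\frac{3-r}{2r}$, partial fractions give

$$
\begin{aligned}
I_g={}&\frac{32(1-r)(5100-4891r+2005r^2-307r^3)}{9(2-r)^2(3-r)^2}+\frac{16(2976-2336r-34r^2+399r^3-69r^4-r^5)}{(2-r)(3-r)^2(6+r)}\ell_1\\
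&-\frac{256(5022+2277r+1710r^2-355r^3-166r^4)}{27(2-r)(3-r)(3+r)(6+r)}\ell_2,\\
I_L={}&\frac{16r}{(3-r)^2}\Big[\frac{2(1-r)}{2-r}-r\ell_1\Big],\qquad I_q=\frac{512\,r(1-r)^2\,[\ell_1-2(1-r)]}{(2-r)^2(3-r)^2}.
\end{aligned}\tag{27}
$$

We have made four checks.

1. **Endpoint.** Over the denominator $(2-r)^2(3-r)^2(3+r)(6+r)$, the numerator of $I_g$ is $16/27$ times the bracket in Eq. (11) of Ref. [6] (arXiv version). Every polynomial coefficient agrees. The prefactor printed there is 9 times ours: its $3^8$ should read $3^{10}$. The next two checks confirm our normalization.

2. **Photoproduction.** For a real photon, set $\omega_1=2/r_s-2$, $\omega_2=2/r_t-2$ and $\mu^2=-16-8\omega$. Equation (6) predicts that the coefficient in Eq. (8) of Ref. [8] is
$$\frac{\pi^3(ee_c)^2\alpha_s^4\,r_s^2}{2^{19}\,3^4}\sum|\mathcal M|^2 .$$
We read two of its denominator factors as $r_s(2-r_t)+2r_t$ and $r_s(3-2r_t)+3r_t$, as crossing symmetry requires. At $(\omega_1,\omega_2)=(2,-2)$, both formulas give $\sum|\mathcal M|^2=6592/9$. At the noncollinear point $(6,-4)$, both give $109.517$.

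3. **Radiative production.** Replace the gluon in (22) by a photon, so that all charges are equal, and project on color singlets. This reproduces the $e^+e^-\to T_{4c}(0^{++},2^{++})+\gamma$ results of Ref. [5], including their normalization, once the extra $1/\sqrt6$ in the sextet operator of that paper is allowed for.

4. **Current conservation.** Since $\mathbf K\cdot\boldsymbol{\mathcal M}=Q_0\mathcal M^0$, Eq. (18) must vanish for $\mathbf a=\mathbf K$ at $Q_0=0$. It does so for both helicity configurations. This tests the $a_K$ terms, which do not enter check 2.

## IV. Phenomenology

We take the inputs of Ref. [6]: $\sqrt s=10.58$ GeV, $m_c=1.5$ GeV, $\alpha=1/130.9$, $\alpha_s=0.2355$ and $\langle O_s\rangle=0.0152\ \mathrm{GeV}^9$. We set $n_f=3$. Then $r=0.3216$, and Eq. (27) gives

$$
I_g=372.4,\qquad I_L=0.199,\qquad I_q=1.108 .
$$

The singlet spectrum ends at $d\sigma/dz=0.053$ fb, to which light quarks contribute 0.7%. The printed formula of Ref. [6] would give $0.47$ fb.

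The integrated value $0.0069$ fb quoted there appears to be free of the factor of 9. The mean of $\sum|\mathcal M|^2$ is 88 at the upper end of the spectrum and 94 at the lower end. Treating it as constant in (7) gives $0.0065$–$0.0069$ fb. This is only a consistency estimate, and below we use their value for the integrated two-gluon rate.

**Polarization.** The singlet LDME is very model dependent [6,8,9], but it cancels in spin and angular observables. At the endpoint, longitudinal tetraquarks come only from longitudinal photons, and conversely. The longitudinal fraction $f_L$ therefore also fixes the angular distribution $1+\alpha_\theta\cos^2\theta$:

$$
f_L=\frac{I_L}{I_g+\frac94I_q}=5.3\times10^{-4},\qquad \alpha_\theta=\frac{1-3f_L}{1+f_L}=0.998 . \tag{28}
$$

This smallness holds at every energy. Equation (25) implies $f_1\ge6(g_1+g_2)$, and $|g_1-g_2|\le(1-r)(g_1+g_2)$. Therefore

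$$
\frac{|f_0|}{f_1}\le\frac{\sqrt r\,(1-r)}{3(3-r)}\le\frac1{9\sqrt3},\qquad f_L<\frac1{243}\quad(0<r<1). \tag{29}
$$

By contrast, color-singlet $J/\psi+gg$ production has negative $\alpha_\theta$ at the endpoint [11].

At the lower end, $z=2\sqrt r$, the tetraquark is at rest and $\mathbf K=0$. There $\mathcal M_{+-}=\mathcal M_q=0$. Up to a phase,

$$
\begin{gathered}
\mathcal M_{++}=M_\perp\,\mathbf t\cdot\mathbf a+(M_\parallel-M_\perp)(\mathbf t\cdot\mathbf n_1)(\mathbf a\cdot\mathbf n_1),\\
M_\perp=\frac{\sqrt r\,(16+22\sqrt r-10r)}{(2-\sqrt r)^2(3-\sqrt r)},\qquad M_\parallel=\frac{20\sqrt r}{(2-\sqrt r)^2}.
\end{gathered}\tag{30}
$$

After averaging over $\mathbf n_1$, the fraction with zero spin projection along the beam is

$$
\frac{(M_\parallel-M_\perp)^2}{5(2M_\perp^2+M_\parallel^2)}=3.0\% .
$$

Singlet production is thus strongly aligned at both ends of the spectrum.

**Octet channels.** Let $\rho_n=\langle O_n\rangle/\langle O_s\rangle$. Equation (24) gives the following values.

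| Channel | $\sigma_n/\rho_n$ (fb) | Ratio to $0.0069$ fb | $\alpha_\theta$ |
|---|---|---|---|
| $0$ | 0.023 | 3.3 | $1$ |
| $0'$ | 0.148 | 21 | $1$ |
| $0$–$0'$ interference | 0.116 | 17 | $1$ |
| $1$ | 0.133 | 19 | $0.56$ |
| $2$ | 0.035 | 5.1 | $-0.09$ |

If the four diagonal ratios $\rho_n$ were each 2% and the interference were negligible, the inclusive rate would double. Velocity scaling allows larger values, so the octet channels may dominate, although their LDMEs are unknown. At this order, an endpoint value of $\alpha_\theta$ well below 1 would signal octet production. Among the channels computed here, only those with spin 1 or 2 can cause it.

All of these results are at tree level. Very close to $z=1+r$, Sudakov logarithms and shape functions modify the spectra, as they do for $J/\psi$ [15]. We have not computed the $O(v^2)$ singlet corrections or the $P$-wave octet channels, which enter at relative order $v^4$.

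## V. Summary

We have obtained the lowest-order amplitudes of all $S$-wave NRQCD channels for producing the $1^{+-}$ fully-charmed tetraquark with light hadrons in $e^+e^-$ annihilation. Equation (18) extends the known unpolarized two-gluon rate to arbitrary spins and angles, and corrects the normalization of its published endpoint formula. Equation (21) supplies the missing channel of the same order, which is small at the endpoint and vanishes at the lower end of the spectrum. Equation (24) gives the order-$\alpha_s^3$ octet contributions, whose coefficients are large enough that the singlet term alone need not describe the inclusive rate. The singlet polarization and angular predictions require no LDME, and would test the production mechanism if the state is observed at Belle II.
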